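\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{The exact range of stability of the separable solutions for a nonlinear boundary diffusion problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive harmonic functions on a bounded domain whose boundary values evolve by $\pa_tu^p=-\pa_\nu u-au$. For Sobolev subcritical $p$, Jin, Xiong and Yang proved that every solution is comparable and asymptotic to a separable one. We determine all domains, potentials and exponents for which this is true. In the coercive case it holds at the critical exponent if and only if $a\le\frac{n-2}{2}H$, where $H$ is the mean curvature, and it fails at every supercritical exponent. When the curvature condition is violated, we find the extinction rate of an open set of bubbling solutions.
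\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain with boundary $\Sigma$ and outer unit normal $\nu$. Fix $a\in C^\infty(\Sigma)$ and $p\in(0,\infty)\setminus\{1\}$. This paper concerns the problem
\begin{equation}\label{eq:main}
\Delta u=0\ \text{ in }\Omega,\qquad \pa_tu^p=-\pa_\nu u-au\ \text{ on }\Sigma,\qquad u(\cdot,0)=u_0\ \text{ on }\Sigma,
\end{equation}
where $u_0$ is always smooth and positive. It originates in boundary control theory; see \cite{AC}. If $\mathscr B$ is the Dirichlet to Neumann map and $L=\mathscr B+a$, then \eqref{eq:main} is the nonlocal equation $\pa_tu^p=-Lu$ on $\Sigma$. We write $\lambda_1$ for the first eigenvalue of $L$, and $H$ for the average of the principal curvatures of $\Sigma$, so that $H=1$ for the unit ball. The Sobolev exponent is $p_*=\frac n{n-2}$, with $p_*=\infty$ if $n=2$.

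The maximal time $T^*$ of existence of the smooth positive solution is finite exactly when $\lambda_1(p-1)>0$. Put $w=u/\Theta$, where
\[
(\Theta,\tau)=\begin{cases}
\big((1+t)^{\frac1{p-1}},\ \log(1+t)\big)&\text{if }\lambda_1(p-1)<0,\\
(1,\ t)&\text{if }\lambda_1=0,\\
\big((T^*-t)^{\frac1{p-1}},\ \log\frac{T^*}{T^*-t}\big)&\text{if }\lambda_1(p-1)>0,
\end{cases}
\]
and regard $w$ as a function of $\tau\in[0,\infty)$. The separable solutions $\Theta\varphi$ correspond to the positive solutions of
\begin{equation}\label{eq:steady}
L\varphi=\operatorname{sgn}(\lambda_1)\frac p{|p-1|}\varphi^p\quad\text{on }\Sigma .
\end{equation}

For $p<p_*$, Jin--Xiong--Yang \cite{JXY} proved that $w$ stays between two positive constants and converges to a solution of \eqref{eq:steady}, and they determined the rates. For $p=p_*$ and $a=\frac{n-2}2H$, \eqref{eq:main} is the boundary Yamabe flow of Brendle \cite{B02}, whose convergence on Euclidean domains is due to Almaraz \cite{A15}. Our main result covers all exponents and all potentials.

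\begin{thm}\label{thm:main}
Let $n\ge2$ and $p\in(0,\infty)\setminus\{1\}$. The following are equivalent.
\begin{itemize}
\item[(A)] For every $M\ge1$ there is $C=C(n,p,a,\Omega,M)$ such that $1/C\le w\le C$ on $\overline\Omega\times[0,\infty)$ whenever $1/M\le u_0\le M$.
\item[(B)] For every $u_0$, $w(\cdot,\tau)$ converges in $C^2(\overline\Omega)$ to a positive solution $\varphi$ of \eqref{eq:steady}.
\item[(C)] One of the following holds:
\[
\text{(i) }\lambda_1\le0;\qquad\text{(ii) }p<p_*;\qquad\text{(iii) }p=p_*\text{ and }a\le\tfrac{n-2}2H\text{ on }\Sigma .
\]
\end{itemize}
If they hold, then for $\tau>1$ the error $e(\tau)=\|w(\cdot,\tau)-\varphi\|_{C^2(\overline\Omega)}$ satisfies $e\le Ce^{-\tau}$ when $\lambda_1(p-1)<0$, and $e\le Ce^{-\gamma\tau}$ when $\lambda_1=0$. When $\lambda_1(p-1)>0$, either $e\le Ce^{-\gamma\tau}$ or $c\tau^{-1}\le e\le C\tau^{-\delta}$. The positive constants in these rates may depend on the solution.
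\end{thm}

The necessity of (C) is contained in the next two theorems. We write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{thm}\label{thm:bubble}
Let $n\ge3$, $p=p_*$, $\lambda_1>0$, and suppose that $a(x_0)>\frac{n-2}2H(x_0)$ at some $x_0\in\Sigma$. For every neighborhood $\mathcal O$ of $x_0$ there is a nonempty set of initial data, relatively open in the $H^{1/2}(\Sigma)$ topology, with the following property. As $\tau\to\infty$, the measure $w^{p+1}\ud S$ converges to a point mass in $\mathcal O$, and
\[
\max_\Sigma w(\cdot,\tau)\asymp\begin{cases}\tau^{\frac{n-2}2}&\text{if }n\ge4,\\ (\tau\log\tau)^{\frac12}&\text{if }n=3.\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:super}
Let $n\ge3$, $p>p_*$ and $\lambda_1>0$. There is $\delta_*=\delta_*(n,p,a,\Omega)>0$ such that $\max_\Sigma w(\cdot,\tau)\to\infty$ whenever
\[
I(u_0):=\frac{\int_\Sigma u_0Lu_0}{\|u_0\|_{L^{p+1}(\Sigma)}^2}<\delta_* .
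\]
Such initial data exist for every $\Omega$ and $a$.
\end{thm}

\begin{rem}
Thus in Theorem \ref{thm:bubble}, with $n\ge4$, the maximum of $u$ is of order $[(T^*-t)|\log(T^*-t)|]^{\frac{n-2}2}$. When (C) fails we do not classify all solutions, and we do not determine the extinction rate in Theorem \ref{thm:super}.
\end{rem}

The closest earlier work on a critical flow with a general potential is that of Chen--Ma \cite{CM}, on closed manifolds. They prove that for $n\ge4$ the Yamabe-type flow with potential $\Psi$ converges for all data if and only if $\Psi$ is at most the scalar curvature, and that this criterion is not necessary for $n=3$. Condition (iii) is the boundary counterpart of theirs. Here it is necessary in dimension three as well, and it gives bounds that depend on $u_0$ only through its maximum and minimum. Bubbling solutions of perturbed Yamabe flows were constructed by Kim--Musso \cite{KM}. For the critical fast diffusion equation with zero Dirichlet data, Jin--Xiong \cite{JX1} proved convergence in the presence of a Brezis--Nirenberg term. Logarithmic corrections to its extinction rate go back to Galaktionov--King \cite{GK}; see also \cite{SWZ,JX2}.

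The main step towards (A) is a {\L}ojasiewicz inequality near sums of bubbles. This is the strategy of Brendle \cite{B05,B07}, developed further in \cite{A15,JX1,JXZ,CM}. We use Almaraz's test functions only as competitors in a constrained minimization problem. The minimizers $V$ satisfy $LV\le(1+o(1))V^p$ pointwise, and this reduces the interaction estimates to one convexity inequality. An induction on energy levels then makes the bounds uniform. For Theorem \ref{thm:bubble} we bound the energy excess by the gradient through the derivative in the scale of the bubble, as is done in dimension four in \cite{CM}, and we obtain the rate from the modulation equations. Theorem \ref{thm:super} rests on an integrated form of Pacard's monotonicity formula \cite{P}.

Section \ref{sec:pre} settles the case $\lambda_1\le0$ and collects estimates for the flow. Section \ref{sec:bubbles} constructs the corrected bubbles, and Section \ref{sec:bounds} proves that (iii) implies (A). Theorems \ref{thm:bubble} and \ref{thm:super} are proved in Sections \ref{sec:blow} and \ref{sec:super}.

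\section{Barriers, pointwise estimates and integral bounds}\label{sec:pre}

We use the following results of \cite{JXY}. Their proofs do not involve the restriction $p<p_*$.
\begin{itemize}
\item[(F1)] Problem \eqref{eq:main} has a unique smooth positive local solution, and smooth positive sub- and supersolutions obey the comparison principle (Theorem 3.2 and Proposition 3.3).
\item[(F2)] On a time interval where $w$ lies between two positive constants, its derivatives are bounded in terms of these constants and of the distance to the left endpoint (proof of Theorem 6.1). Likewise, $u$ continues as long as it lies between two positive constants.
\item[(F3)] If $p>1$ and $u$ is bounded, then $\min_\Sigma u\ge c\int_\Sigma u^{p+1}$ with $c>0$ independent of $t$ (Proposition 4.3).
\item[(F4)] If $w$ lies between two positive constants for all $\tau$, then it converges to a positive solution of \eqref{eq:steady} at the rates listed in Theorem \ref{thm:main} (Section 6, which builds on \cite{S,CMS}).
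\end{itemize}
So (A) implies (B) and the rates. That (ii) implies (A) is \cite[Theorem 1.1]{JXY}.

Let $p>1$, and let $\phi_1>0$ be a first eigenfunction of $L$. The function $\theta(t)\phi_1$ is a supersolution if $(\theta^{p-1})'\ge-\frac{p-1}p\lambda_1\phi_1^{1-p}$ on $\Sigma$, and a subsolution if the reverse inequality holds. Take $\theta^{p-1}$ affine. If $\lambda_1\le0$, comparison gives $T^*=\infty$ and (A). Hence (i) implies (A).

\emph{From now on $n\ge3$, $p\ge p_*$ and $\lambda_1>0$.} The same barriers give
\begin{equation}\label{eq:life}
u\le C\max u_0,\qquad c\,(\min u(t))^{p-1}\le T^*-t\le C(\max u(t))^{p-1}.
\end{equation}
If $1/M\le u_0\le M$, they also show that $T^*\asymp1$, that $w$ is bounded above on each finite interval, and that $w$ is bounded below on some interval $[0,\tau_0]$, all uniformly in terms of $M$.

We multiply $w$ by $(\frac p{p-1})^{1/(p-1)}$ and $\tau$ by $\frac p{p-1}$, keeping their names. Then
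\begin{equation}\label{eq:w}
\pa_\tau w^p=w^p-Lw\quad\text{on }\Sigma,
\end{equation}
and the steady states solve $L\varphi=\varphi^p$. Functions on $\Sigma$ are identified with their harmonic extensions. Integrals and the norms $\|\cdot\|_q$ are taken over $\Sigma$ unless another set is indicated. Put $N=n-1$, and let $\cH=H^{1/2}(\Sigma)$ carry the inner product $\ip fg=\int fLg$ and the norm $\|\cdot\|$.

The operator $K=L^{-1}$ is pseudodifferential of order $-1$, with the principal symbol of $(-\Delta_\Sigma)^{-1/2}$, and its kernel is positive by Hopf's lemma. Therefore
\begin{equation}\label{eq:green}
K(x,x')\asymp|x-x'|^{2-n}\quad\text{on }\Sigma\times\Sigma .
\end{equation}
In particular $K$ maps $L^{2N}$ to $L^\infty$, and $L^s$ to $L^r$ if $s>1$ and $\frac1s=\frac1r+\frac1N$ with $r<\infty$.

Define $J(v)=\frac12\|v\|^2-\frac1{p+1}\int v_+^{p+1}$. Along \eqref{eq:w},
\begin{equation}\label{eq:diss}
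\frac{\ud}{\ud\tau}J(w)=-\frac{4p}{(p+1)^2}\,\omega^2,\qquad \omega:=\|\pa_\tau w^{\frac{p+1}2}\|_2 .
\end{equation}

\begin{lem}\label{lem:energy}
The quotient $I(u(t))$ is nonincreasing, $\|u(t)\|_{p+1}\to0$ as $t\to T^*$, and
\begin{equation}\label{eq:mean}
\|w(\tau)\|_{p+1}^{p-1}=\frac1{T^*-t}\int_t^{T^*}I(u(s))\,\ud s\le I(w(\tau)).
\end{equation}
In particular $J(w)\ge0$. If $1/M\le u_0\le M$, then $\|w\|+\|w\|_{p+1}\le C(M)$ for $\tau\ge1$.
\end{lem}

\begin{proof}
As in \cite[Proposition 4.6]{JXY}, differentiation and the Cauchy--Schwarz inequality show that $I(u)$ is nonincreasing and that $\zeta=\|u\|_{p+1}^{p-1}$ satisfies $\zeta'=-\frac{p-1}pI(u)$. If $\zeta$ had a positive limit, (F2) and (F3) would continue $u$ beyond $T^*$. Integration gives \eqref{eq:mean}, that is, $\|w\|_{p+1}^{p+1}\le\|w\|^2$. Finally, $\frac{p-1}p\,t\,I(u(t))\le\zeta(0)$, which bounds $I(w)$ for $\tau\ge1$.
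\end{proof}

The next lemma combines the monotonicity of B\'enilan--Crandall \cite{BC} with the Green function method of Bonforte--V\'azquez \cite{BV}.

\begin{lem}\label{lem:point}
Let $\tau\ge\tau_0>0$. With constants depending only on $n,p,a,\Omega$ and $\tau_0$:
\begin{itemize}
\item[(a)] $w(\tau')\le Cw(\tau)$ for $\tau\le\tau'\le\tau+1$;
\item[(b)] $w(\tau+1)\le CK(w^p(\tau))$ and $K(w^p(\tau))\le Cw(\tau)$;
\item[(c)] if $w(\tau)\le\Lambda$, then $w(\tau)\ge c(\Lambda)>0$.
\end{itemize}
\end{lem}

\begin{proof}
For $\lambda\ge1$, the solution $\lambda^{-1/(p-1)}u(x,\lambda t)$ starts below $u$. Hence $t^{-1/(p-1)}u$ is nonincreasing in $t$, which gives (a). By \eqref{eq:w},
\[
\int_\tau^{\tau+1}e^{\tau-s}w(s)\,\ud s=K\big(w^p(\tau)-e^{-1}w^p(\tau+1)\big)\le K(w^p(\tau)),
\]
and (a) yields the first inequality in (b). The second follows from
\[
K(u^p(t))=\int_t^{T^*}u(s)\,\ud s\le(T^*-t)(T^*/t)^{\frac1{p-1}}u(t).
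\]
For (c), we use \eqref{eq:life} and (b) to get
\[
c\le\max w(\tau+1)\le C\|w^p(\tau)\|_{2N}\le C(\Lambda)\Big(\int w^p(\tau)\Big)^{\frac1{2N}}.
\]
Since $w\ge cK(w^p)\ge c\int w^p$, the claim follows.
\end{proof}

\begin{lem}\label{lem:epsreg}
Let $p=p_*$. There are $\delta_0>0$ and a function $\Gamma$, depending only on $n,a,\Omega$, with the following property. If $w\le\Lambda$ on $[0,2]$ and $\|(w-\Lambda)_+\|_{p+1}\le\delta_0$ on $[0,\tau_1]$, then $w\le\Gamma(\Lambda)$ on $[0,\tau_1]$.
\end{lem}

\begin{proof}
Let $r=2Np$. We have $w^p\le C(w-\Lambda)_+^{p-1}w+C\Lambda^p$ and $(p-1)N=p+1$. Lemma \ref{lem:point}(b) and H\"older's inequality give, for $1\le\tau\le\tau_1$,
\[
\|w(\tau+1)\|_r\le C\delta_0^{p-1}\|w(\tau)\|_r+C\Lambda^p .
\]
If $C\delta_0^{p-1}\le\frac12$, iteration bounds $\|w\|_r$ on $[1,\tau_1]$. Then $\max w(\tau+1)\le C\|w(\tau)\|_r^p$ finishes the proof.
\end{proof}

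\section{Bubbles and their corrections}\label{sec:bubbles}

In Sections \ref{sec:bubbles}--\ref{sec:blow}, $p=p_*$ and $b:=a-\frac{n-2}2H$. The gradient and Hessian of $J$ in $\cH$ are
\[
\nabla J(v)=v-K(v_+^p),\qquad J''(v)h=h-pK(v_+^{p-1}h),
\]
and $J''$ is uniformly continuous on bounded sets.

For $\xi\in\Sigma$ and small $\va>0$, let $y=\xi+\va\nu(\xi)$. We regard $\xi$ and $\va$ as functions of $y$ and define the harmonic functions
\[
U_y(x)=\big((n-2)\va\big)^{\frac{n-2}2}|x-y|^{2-n},\qquad Z_0=U_y,\qquad Z_m=\va\,\pa_{y_m}U_y\quad(1\le m\le n).
\]
Here $|x-y|\asymp\va+|x-\xi|$. We have $|Z_m|\le CU_y$, $\|Z_m\|+\va^2\|\pa_y^2U_y\|\le C$, and, by \eqref{eq:green}, $K(U_y^p)\le CU_y$.

After a dilation by $1/\va$, $U_y$ converges to the standard solution $U$ of $\Delta U=0$ in $\R^n_+$, $\pa_\nu U=U^p$ on $\pa\R^n_+$. This is an extremal for the sharp trace inequality \cite{E}, whose constant we call $S$. Hence
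\[
J(U_y)\to J_0:=\Big(\frac12-\frac1{p+1}\Big)S^{\frac{p+1}{p-1}}.
\]
The Gram matrix of $Z_0,\dots,Z_n$ is uniformly positive definite. All limits as $\va\to0$ are uniform in $\xi$.

Put $\sigma=\|U_y\|_{(p+1)/p}$, and let $\beta=\va$ if $n\ge4$ and $\beta=\va\log\frac1\va$ if $n=3$. Direct integration gives $\int U_y^2\asymp\beta$. It also shows that $\sigma$ is of order $\va^{1/2}$, $\va|\log\va|^{2/3}$ and $\va$ for $n=3$, $n=4$ and $n\ge5$, respectively. In all cases $\sigma^2=o(\beta)$.

\begin{lem}\label{lem:exp}
We have $LU_y=U_y^p+qU_y$ with $|q|+\va|\nabla_yq|\le C$. Consequently
\begin{equation}\label{eq:approx}
\|\nabla J(U_y)\|+\|J''(U_y)Z_m\|\le C\sigma\qquad(1\le m\le n).
\end{equation}
Moreover, for some $c_n>0$,
\begin{equation}\label{eq:exp}
\ip{\nabla J(U_y)}{\va\pa_\va U_y}=(c_nb(\xi)+o(1))\beta,\qquad J(U_y)=J_0+(c_nb(\xi)+o(1))\beta .
\end{equation}
\end{lem}

\begin{proof}
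Let $d$ be a smooth function that equals the signed distance to $\Sigma$ near $\Sigma$ and is positive outside $\overline\Omega$. Since $U_y^{p-1}=(n-2)\va|x-y|^{-2}$, for $x\in\Sigma$ we find
\[
q=a(x)-(n-2)\,\frac{d(y)-d(x)-\nabla d(x)\cdot(y-x)}{|x-y|^2}.
\]
Taylor's formula gives the bounds for $q$. Differentiating in $y$, we get $|LZ_m-pU_y^{p-1}Z_m|\le CU_y$, and \eqref{eq:approx} follows. We also have
\begin{gather*}
q=a(\xi)-\frac{n-2}2\,\frac{\nabla^2d(\xi)(x-\xi,x-\xi)}{|x-y|^2}+O(|x-y|),\\
\va\pa_\va U_y=\frac{n-2}2\Big(1-\frac{2\va^2}{|x-y|^2}+O(\va)\Big)U_y .
\end{gather*}
The trace of $\nabla^2d(\xi)$ on $T_\xi\Sigma$ is $NH(\xi)$, and $\int|x-y|U_y^2=o(\beta)$. So, up to $o(\beta)$, the integral $\int qU_y\,\va\pa_\va U_y$ is a positive dimensional multiple of
\[
\va\int_{\{\zeta\in\R^N:|\zeta|<1/\va\}}\Big(b(\xi)+\frac{n-2}2\,\frac{H(\xi)}{1+|\zeta|^2}\Big)\frac{|\zeta|^2-1}{(1+|\zeta|^2)^{n-1}}\,\ud\zeta .
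\]
The inversion $\zeta\mapsto\zeta/|\zeta|^2$ shows that $\int_{\R^N}(|\zeta|^2-1)(1+|\zeta|^2)^{-n}\ud\zeta=0$. Hence the term with $H$ contributes $o(\beta)$. For $n\ge4$, the same identity shows that the coefficient of $\va b(\xi)$ tends to $\int_{\R^N}(|\zeta|^2-1)^2(1+|\zeta|^2)^{-n}\ud\zeta>0$. For $n=3$ this coefficient is $2\pi\log\frac1\va+O(1)$. This proves the first formula in \eqref{eq:exp}. The second follows by integration in $\va$.
\end{proof}

We quote two results of Almaraz. The first is a decomposition of Struwe type.

\begin{thm}[{\cite[Theorem 1.3]{A14}}]\label{thm:struwe}
Let $v_j\ge0$, $J(v_j)\to E$ and $\nabla J(v_j)\to0$. Along a subsequence,
\[
v_j=\varphi+\sum_{i=1}^kU_i+o(1)\ \text{ in }\cH,\qquad E=J(\varphi)+kJ_0 .
\]
Here $k\ge0$, $\varphi\ge0$ solves $L\varphi=\varphi^p$, $U_i=U_{y_{i,j}}$, $\va_{i,j}\to0$, and
\begin{equation}\label{eq:sep}
\frac{\va_{i,j}}{\va_{l,j}}+\frac{\va_{l,j}}{\va_{i,j}}+\frac{|\xi_{i,j}-\xi_{l,j}|^2}{\va_{i,j}\va_{l,j}}\to\infty\qquad(i\ne l).
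\end{equation}
\end{thm}

By \cite{Ch} and Hopf's lemma, $\varphi$ is either zero or smooth and positive.

\begin{thm}[{\cite[Section 3]{A15}}]\label{thm:test}
Suppose that $\mathscr B+\frac{n-2}2H$ is positive definite. For small $\va$ there are nonnegative functions $W_y\in H^1(\Omega)$, continuous in $y$, such that $\|W_y-U_y\|_{H^1(\Omega)}=o(1)$ and
\[
\int_\Omega|\nabla W_y|^2+\frac{n-2}2\int HW_y^2\le S\,\|W_y\|_{p+1}^2 .
\]
\end{thm}

If $\Omega$ is a ball, one takes $W_y=U_y$. Otherwise $W_y$ is, up to normalization, the test function $\bar u_{(\xi,\va)}$ of \cite[Section 3.2]{A15} with a fixed small gluing radius. In conformal Fermi coordinates it consists of the half-space bubble and a correction whose derivatives of order $j$ are $O(\va^{\frac{n-2}2}(\va+|x|)^{3-n-j})$, glued to $\va^{\frac{n-2}2}$ times the Green function. This description gives the closeness to $U_y$. The positive mass hypothesis of \cite{A15} holds by \cite{ABL}, because Euclidean domains are spin.

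If $b\le0$, then $\lambda_1>0$ implies the hypothesis of Theorem \ref{thm:test}. Harmonic extension lowers the Dirichlet integral, so the traces satisfy
\begin{equation}\label{eq:W}
\|W_y-U_y\|=o(1),\qquad J(\alpha W_y)\le J_0\quad\text{for all }\alpha>0 .
\end{equation}
If $b<0$ everywhere, Theorem \ref{thm:test} is not needed: $W_y=U_y$ satisfies \eqref{eq:W} by Lemma \ref{lem:exp}.

Let $P_y$ be the orthogonal projection onto
\[
F_y=\operatorname{span}\{K(U_y^{p-1}Z_m):0\le m\le n\}.
\]
Thus $h\perp F_y$ means that $\int U_y^{p-1}Z_mh=0$ for all $m$. By \eqref{eq:approx},
\begin{equation}\label{eq:inv}
\|Z_m-P_yZ_m\|=o(1),\qquad\|P_y^\perp J''(U_y)P_y\|=o(1).
\end{equation}
For a positive steady state $\varphi$, let $F_0$ be the span of the eigenfunctions of $Le=\mu\varphi^{p-1}e$ with $\mu\le p$. It contains $\varphi$ and is invariant under $J''(\varphi)$. For $\varphi=0$ put $F_0=\{0\}$.

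In the situation of Theorem \ref{thm:struwe}, write $F_i=F_{y_{i,j}}$ for $i\ge1$, and let $P_i$ be the projection onto $F_i$. Condition \eqref{eq:sep} gives $\int U_i^\alpha U_l^{p+1-\alpha}\to0$ for $i\ne l$ and $0<\alpha<p+1$. Also $U_i\rightharpoonup0$. Hence $\|P_iP_l\|\to0$ for $0\le i<l\le k$.

\begin{lem}\label{lem:coercive}
Let $v_j=\varphi+\sum_{i=1}^kU_i+o(1)$ in $\cH$, with $\varphi$ and $U_i$ as in Theorem \ref{thm:struwe}. For large $j$ and all $h\in\cH$,
\[
\ip{J''(v_j)h}h\ge c\|h\|^2-C\sum_{i=0}^k\|P_ih\|^2 ,
\]
where $c,C>0$ do not depend on the sequence, once $\varphi$ and $k$ are fixed.
\end{lem}

\begin{proof}
Since $J''(v_j)$ is bounded and the $F_i$ are almost orthogonal, it suffices to consider unit vectors $h_j$ orthogonal to all $F_i$. Pass to a subsequence. Let $h^0$ be the weak limit of $h_j$, and let $h^i\in\dot H^1(\R^n_+)$ be the weak limit after the dilation associated with $U_i$. By \eqref{eq:sep} these profiles are asymptotically orthogonal, so $\|h^0\|^2+\sum_{i\ge1}\int_{\R^n_+}|\nabla h^i|^2\le1$. Moreover $(v_j)_+^{p-1}-\varphi^{p-1}-\sum U_i^{p-1}\to0$ in $L^N$. By local compactness of the trace in $L^2$,
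\[
p\int(v_j)_+^{p-1}h_j^2\to p\int\varphi^{p-1}(h^0)^2+\sum_{i\ge1}p\int_{\pa\R^n_+}U^{p-1}(h^i)^2 .
\]
Since $h^0\perp F_0$, the first term is at most $\theta\|h^0\|^2$ with $\theta=\theta(\varphi)<1$.

The problem $\Delta h=0$, $\pa_\nu h=\mu U^{p-1}h$ on $\R^n_+$ is conformal to the Steklov problem on the ball. Its eigenvalues are $1+\frac{2\ell}{n-2}$, $\ell\ge0$, and the eigenspaces for $\ell=0,1$ are spanned by the limits of the $Z_m$. Each $h^i$ is orthogonal to these. Hence the $i$-th term is at most $\frac n{n+2}\int_{\R^n_+}|\nabla h^i|^2$, and the limit is at most $\max(\theta,\frac n{n+2})<1$.
\end{proof}

Taking $\varphi=0$ and $k=1$, we obtain $\delta_1>0$ such that
\begin{equation}\label{eq:coer1}
\ip{J''(v)h}h\ge c\|h\|^2-C\|P_yh\|^2\qquad\text{if }\va\le\delta_1,\ \|v-U_y\|\le2\delta_1 .
\end{equation}

\begin{lem}[Corrected bubbles]\label{lem:V}
Assume $b\le0$. For small $\va$ and small $z\in F_y$ there is $V_y(z)=U_y+z+\psi_y(z)$, with $\psi_y(z)\perp F_y$ continuous in $z$, such that as $\va+\|z\|\to0$,
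\[
\|\psi_y(z)\|\le C\sigma+o(1)\|z\|,\qquad V_y>0,\qquad LV_y\le(1+o(1))V_y^p,\qquad J(V_y)\le J_0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:coer1}, the function $\psi\mapsto J(U_y+z+\psi)$ is uniformly convex on the ball $\{\psi\perp F_y,\ \|\psi\|\le\delta_1\}$. By \eqref{eq:approx} and \eqref{eq:inv}, its gradient at $0$ has norm at most $C\sigma+o(1)\|z\|$. Its unique minimizer $\psi_y(z)$ therefore satisfies the same bound, is an interior point, and is continuous in $z$.

Write $V=V_y(z)$. Then $\nabla J(V)$ belongs to $F_y$ and has norm $o(1)$. This means
\[
|LV-V_+^p|\le o(1)U_y^p,\qquad\text{and hence}\qquad V\ge K(V_+^p)-o(1)U_y .
\]
As $\|V-U_y\|_{p+1}=o(1)$, the integral of $V_+^p$ over $\Sigma\cap B_\va(\xi)$ is at least $c\va^{\frac{n-2}2}$. So $K(V_+^p)\ge cU_y$ by \eqref{eq:green}. It follows that $V\ge cU_y$, and then $LV\le(1+o(1))V^p$.

For $s=(s_0,s')\in\R\times\R^n$ with $|s|\le\delta_2$, \eqref{eq:W} gives
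\[
W^s:=(1+s_0)W_{y+\va s'}=U_y+\sum_{m=0}^ns_mZ_m+O(\delta_2^2)+o(1)\quad\text{in }\cH .
\]
Fix $\delta_2\ll\delta_1$ and then take $\va$ small. By \eqref{eq:inv} and Brouwer's theorem, the image of $s\mapsto P_y(W^s-U_y)$ contains a ball in $F_y$ of radius $c\delta_2$ about $0$. For $z$ in this ball, some $W^s$ is thus a competitor in the minimization above. Hence $J(V)\le J(W^s)\le J_0$.
\end{proof}

\section{A gradient inequality and uniform bounds}\label{sec:bounds}

Throughout this section $b\le0$.

\begin{prop}\label{prop:loj}
For all $E\in\R$ and $\Lambda>0$ there are $\gamma,\eta\in(0,1)$ such that
\begin{equation}\label{eq:loj}
|J(v)-E|\le\|\nabla J(v)\|^{1+\gamma}
\end{equation}
for every nonnegative $v\in\cH$ with $|J(v)-E|\le\eta$ that satisfies $J(v)\ge E$ or $v\le\Lambda$.
\end{prop}

\begin{proof}
Otherwise there are $v_j\ge0$, all satisfying the same one of the two alternatives, such that $D_j=\|\nabla J(v_j)\|$ obeys $D_j^{1+1/j}<|J(v_j)-E|\le1/j$. Then $D_j\to0$, and Theorem \ref{thm:struwe} applies. For a contradiction it suffices to prove that $|J(v_j)-E|\le CD_j^{1+\gamma}$ along the subsequence, for some fixed $\gamma>0$. We omit the index $j$. If $\varphi=0$, all terms with index $0$ below are absent.

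\emph{Step 1: the regular part.} Let $\varphi>0$. The projection $P_0$ extends to $C(\Sigma)$. The operator $J''(\varphi)$ is a compact perturbation of the identity on $C(\Sigma)$ and is injective on the kernel of $P_0$. By the analytic implicit function theorem, for small $z\in F_0$ the equation $\psi=P_0^\perp K((\varphi+z+\psi)^p)$ has a solution $\psi_0(z)=O(|z|^2)$, analytic in $z$ with values in $C(\Sigma)\cap\cH$. The function $V_0(z)=\varphi+z+\psi_0(z)$ satisfies $\nabla J(V_0(z))\in F_0$. Since $F_0$ is a finite dimensional space of smooth functions,
\[
V_0\asymp1,\qquad LV_0\le(1+o(1))V_0^p\qquad\text{as }z\to0 .
\]
The classical {\L}ojasiewicz inequality, applied to $f(z)=J(V_0(z))$, gives $\gamma\in(0,1]$ with
\begin{equation}\label{eq:f}
|f(z)-J(\varphi)|\le C|\nabla f(z)|^{1+\gamma}.
\end{equation}

\emph{Step 2: decomposition.} Put $U_0=\varphi$, and for $i\ge1$ let $V_i(z_i)=U_i+z_i+\psi_i(z_i)$ be given by Lemma \ref{lem:V}. The function $\rho=v-\sum V_i(z_i)$ is orthogonal to all $F_l$ if and only if
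\[
z_l=P_l\Big(v-\sum_iU_i\Big)-\sum_{i\ne l}P_l\big(z_i+\psi_i(z_i)\big)\qquad\text{for all }l .
\]
The right side is continuous in $z$ and has norm $o(1)+o(1)\max_i\|z_i\|$ as $j\to\infty$ and $z\to0$. Brouwer's theorem gives a solution with $z\to0$ as $j\to\infty$. Then $\|\rho\|\to0$.

Expand $J(v-\rho)$ about $v$ and apply Lemma \ref{lem:coercive} on the segment between these points. This gives $J(v-\rho)\ge J(v)-D\|\rho\|+c\|\rho\|^2$, and so
\begin{equation}\label{eq:s2}
J(v)\le J\Big(\sum V_i\Big)+CD^2-c\|\rho\|^2 .
\end{equation}

\emph{Step 3: interactions.} By convexity of the $p$-th power,
\[
\Big(\sum_iV_i\Big)^{p+1}=\sum_iV_i\Big(V_i+\sum_{l\ne i}V_l\Big)^p\ge\sum_iV_i^{p+1}+p\sum_{i\ne l}V_i^pV_l .
\]
On the other hand, $\ip{V_i}{V_l}=\int V_lLV_i\le(1+o(1))\int V_i^pV_l$. Since $\frac p{p+1}>\frac12$, we obtain
\begin{equation}\label{eq:s3}
J\Big(\sum V_i\Big)\le\sum J(V_i)-c\sum_{i\ne l}\int V_i^pV_l .
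\end{equation}

If $\varphi=0$, then \eqref{eq:s2} and \eqref{eq:s3} give $J(v)\le kJ_0+CD^2=E+CD^2$. This suffices under the first alternative. Under the second there are no bubbles, so $E=0$ and $v\to0$ in $\cH$. Then $J(v)\ge E$, and we are done as well.

Now let $\varphi>0$. Put $B=\sum_{i\ge1}V_i$ and $A=\int(B+B^p)$, and note that $A\to0$. As $V_0\asymp1$, \eqref{eq:s2} and \eqref{eq:s3} give
\begin{equation}\label{eq:s4}
J(v)-E\le f(z_0)-J(\varphi)+CD^2-c(A+\|\rho\|^2).
\end{equation}

\emph{Step 4: the gradient of $f$.} Let $\hat e$ be the derivative of $V_0(z)$ at $z_0$ in a unit direction. It is bounded in $C(\Sigma)\cap\cH$, and the corresponding derivative of $f$ is $\ip{\nabla J(V_0)}{\hat e}$. Differentiating the relation $\nabla J(V_0(z))\in F_0$, we see that $J''(V_0)\hat e$ is a bounded element of $F_0$. It is therefore orthogonal to $\rho$; the same cancellation is used in \cite{CM}. With $h=v-V_0=B+\rho$ and $\Phi=v^p-V_0^p-pV_0^{p-1}h$, we get
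\[
\ip{\nabla J(V_0)}{\hat e}=\ip{\nabla J(v)}{\hat e}-\ip{J''(V_0)\hat e}B+\int\Phi\,\hat e .
\]
The middle term is $O(\int B)$. We have both $|\Phi|\le C(|h|+|h|^p)$ and $|\Phi|\le C(h^2+|h|^{p+1})$. Use the first bound where $|\rho|\le B$ and the second elsewhere. This yields
\[
|\nabla f(z_0)|\le C(D+A+\|\rho\|^2).
\]
As $A+\|\rho\|^2\to0$, \eqref{eq:f} becomes
\begin{equation}\label{eq:s5}
|f(z_0)-J(\varphi)|\le CD^{1+\gamma}+o(A+\|\rho\|^2).
\end{equation}
With \eqref{eq:s4}, this gives $J(v)-E\le CD^{1+\gamma}$, which settles the first alternative.

Under the second alternative $k=0$ and $A=0$. Since $\nabla J(V_0)\perp\rho$, Lemma \ref{lem:coercive} gives $J(v)\ge f(z_0)+c\|\rho\|^2$. Then \eqref{eq:s5} also yields $J(v)-E\ge-CD^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof that (iii) implies (A)]
Let $\mathcal S$ be the set of solutions $w$ with $1/M\le u_0\le M$. By Lemma \ref{lem:point}(c) and the remarks after \eqref{eq:life}, it suffices to bound $\mathcal S$ from above.

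By H\"older's inequality and Lemma \ref{lem:energy}, for $\tau\ge1$,
\[
\|\nabla J(w)\|\le C\|\pa_\tau w^p\|_{(p+1)/p}\le C\omega .
\]
Suppose that \eqref{eq:loj} and $|J(w)-E|\le\eta$ hold on $[\tau',\tau'']\subset[1,\infty)$. Then \eqref{eq:diss} gives $\omega|J(w)-E|^{\frac1{1+\gamma}}\le-C\frac{\ud}{\ud\tau}J(w)$, and $\omega=0$ on any interval where $J(w)=E$. Hence
\begin{equation}\label{eq:length}
\|w(\tau'')-w(\tau')\|_{p+1}^{\frac{p+1}2}\le\int_{\tau'}^{\tau''}\omega\,\ud\tau\le C(\gamma,M)\,\eta^{\frac\gamma{1+\gamma}} .
\end{equation}
Whenever we apply Proposition \ref{prop:loj}, we decrease $\eta$ so that \eqref{eq:length} implies $\|w(\tau'')-w(\tau')\|_{p+1}\le\delta_0$.

Say that $E$ is \emph{admissible with bound} $\Lambda$ if every $w\in\mathcal S$ satisfies $w(\tau)\le\Lambda$ whenever $\tau\le2$ or $J(w(\tau))\ge E$. Large $E$ are admissible, because $J(w(2))\le C(M)$. Since $J(w)\ge0$, we are done if $0$ is admissible. Suppose that it is not, and let $E^*\ge0$ be the infimum of the admissible levels.

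We first show that $E^*$ is admissible. Take $\eta$ from Proposition \ref{prop:loj} at the level $E^*$, and let $\Lambda$ be a bound for $E^*+\eta$. Let $\tau_1>2$ satisfy $E^*\le J(w(\tau_1))<E^*+\eta$, and let $\tau'$ be the first time in $[2,\tau_1]$ at which $J(w)\le E^*+\eta$. Then $w\le\Lambda$ on $[0,\tau']$. On $[\tau',\tau_1]$, \eqref{eq:length} gives $\|(w-\Lambda)_+\|_{p+1}\le\delta_0$. By Lemma \ref{lem:epsreg}, $E^*$ is admissible with bound $\Lambda_1=\max(\Lambda,\Gamma(\Lambda))$.

Next choose $\Lambda_2>\max(\Lambda_1,\Gamma(\Lambda_1))$, and take a new $\eta$ from Proposition \ref{prop:loj} for the pair $(E^*,\Lambda_2)$. Let $\tau'$ be the first time in $[2,\infty)$ at which $J(w)\le E^*$, if there is one. Then $w\le\Lambda_1$ on $[0,\tau']$. After $\tau'$, as long as $w\le\Lambda_2$ and $J(w)\ge E^*-\eta$, estimate \eqref{eq:length} and Lemma \ref{lem:epsreg} give $w\le\Gamma(\Lambda_1)<\Lambda_2$. By continuity, $w$ cannot reach $\Lambda_2$ while $J(w)\ge E^*-\eta$. Thus $E^*-\eta$ is admissible, a contradiction.
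\end{proof}

\section{Bubbling and its rate}\label{sec:blow}

\begin{proof}[Proof of Theorem \ref{thm:bubble}]
Let $v=\kappa(\tau)w$, where $\kappa>0$ is chosen so that $\ip{\nabla J(v)}v=0$. Then $\kappa^{p-1}=I(w)/\|w\|_{p+1}^{p-1}$. Since $\inf I>0$ at the critical exponent, \eqref{eq:mean} shows that $1\le\kappa^{p-1}\le CI(u_0)$ and $\kappa\to1$. The quotient $I(u_0)$ will be uniformly bounded for our data. Put
\[
g=Lv-v^p,\qquad D=\|\nabla J(v)\|,\qquad\cE=J(v)-J_0 .
\]
We have $\pa_\tau v^p=-\kappa^{p-1}g+\mu(\tau)v^p$ for some scalar $\mu$, and $\int gv=0$. By H\"older's inequality,
\begin{equation}\label{eq:Edot}
\cE'=-\frac{\kappa^{p-1}}p\int g^2v^{1-p}\le-cD^2 .
\end{equation}

\emph{Step 1: choice of parameters.} Let
\[
\hat U_y=U_y/\|U_y\|_{p+1},\qquad\hat Z_m=\va\pa_{y_m}\hat U_y,\qquad\Psi_v(y)=\int v^p\hat U_y .
\]
Then $\|U_y\|_{p+1}\hat Z_m=Z_m+o(1)U_y$, where $o(1)$ is a scalar, and $\int U_y^p\hat Z_m=0$. Thus $y$ is a critical point of $\Psi_{U_y}$. Differentiation of the last identity shows that $\va^2\nabla^2\Psi_{U_y}(y)$ is the uniformly negative definite matrix $-p\int U_y^{p-1}Z_l\hat Z_m$.

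Fix a small $\delta>0$. Let $y_0=x_0+\va_0\nu(x_0)$, and let $u_0$ be any datum with $\|u_0-U_{y_0}\|<\va_0$, where $\va_0$ is very small compared with $\delta$. Then $\|v(0)-U_{y_0}\|\to0$ as $\va_0\to0$. The implicit function theorem gives a critical point $y(0)=y_0+o(\va_0)$ of $\Psi_{v(0)}$. It continues as a $C^1$ curve $y(\tau)$ of critical points of $\Psi_{v(\tau)}$ as long as $h=v-U_y$ satisfies
\begin{equation}\label{eq:trap}
\|h\|+|y-x_0|<\delta .
\end{equation}
The scale $\va$ cannot vanish in finite time, because $v$ is smooth.

\emph{Step 2: estimates under \eqref{eq:trap}.} Here $b(\xi)\ge b(x_0)/2>0$, and $o(\beta)$ refers to $\delta\to0$. By considering $|h|\le U_y$ and $|h|>U_y$ separately, we get
\[
|v^p-U_y^p-pU_y^{p-1}h|\,U_y\le C(U_y^{p-1}h^2+|h|^{p+1}).
\]
Hence, for $0\le m\le n$,
\begin{equation}\label{eq:testZ}
\ip{\nabla J(v)}{Z_m}=\int qU_yZ_m+\ip{J''(U_y)Z_m}h+O(\|h\|^2).
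\end{equation}
Take $m=0$, and use $\ip{\nabla J(v)}{U_y}=-\ip{\nabla J(v)}h$ and $D\le C(\sigma+\|h\|)$. This gives $\int U_y^ph=O(\beta+\|h\|^2)$. The identities $\int(v^p-U_y^p)\hat Z_m=0$ give $\int U_y^{p-1}\hat Z_mh=O(\|h\|^2)$. Thus $\|P_yh\|\le C(\beta+\|h\|^2)$, and \eqref{eq:coer1} yields
\[
\ip{J''(U_y+sh)h}h\ge c\|h\|^2-C\beta^2\qquad(0\le s\le1).
\]
Now expand $J(v)$ and $\ip{\nabla J(v)}h$ about $U_y$. By Lemma \ref{lem:exp} and $\sigma^2=o(\beta)$,
\begin{equation}\label{eq:static1}
\cE\asymp\beta+\|h\|^2,\qquad\|h\|^2\le CD^2+o(\beta).
\end{equation}
The function $\va\pa_\va U_y$ equals $\sum_{m\ge1}\nu_m(\xi)Z_m$. So \eqref{eq:testZ}, \eqref{eq:approx} and \eqref{eq:exp} give $c\beta\le CD+o(\beta)$. Together with \eqref{eq:static1}, the same formulas give
\begin{equation}\label{eq:static2}
\beta\le CD,\qquad\cE\le CD,\qquad|\ip{\nabla J(v)}{\hat Z_m}|\le C(\beta+D^2).
\end{equation}

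\emph{Step 3: the parameters.} Differentiate $\nabla\Psi_v(y)=0$ in $\tau$. The term $\mu v^p$ drops out, and $\va^2\nabla^2\Psi_v(y)$ is uniformly invertible. Hence
\begin{equation}\label{eq:ydot}
|y'|\le C\va\max_m\Big|\int g\hat Z_m\Big|\le C\va(\beta+D^2).
\end{equation}
Since $\va\le\beta\le CD$, it follows that $|y'|\le CD^2\le-C\cE'$. As $\cE>0$, we conclude that
\[
\|h\|^2+|y(\tau)-y(0)|\le C\cE(0).
\]
But $\cE(0)\to0$ as $\va_0\to0$. So \eqref{eq:trap} holds for all $\tau$ when $\va_0$ is small, and $y(\tau)$ converges to a point as close to $x_0$ as we wish.

By \eqref{eq:Edot} and \eqref{eq:static2}, $\cE'\le-c\cE^2$. Therefore $\beta+\|h\|^2\le C/\tau$, which proves the concentration statement. For the opposite bound on $\va$, \eqref{eq:ydot} and \eqref{eq:Edot} give $(\log\frac1\va)'\le C\beta-C_1\cE'$. The function $X=\va^{-1}e^{C_1\cE}\asymp\va^{-1}$ thus satisfies $X'\le C\beta X$. This means $X'\le C$ if $n\ge4$, and $X'\le C\log X$ if $n=3$. Combining the two bounds, for large $\tau$ we have
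\begin{equation}\label{eq:epsrate}
\va^{-1}\asymp\tau\quad(n\ge4),\qquad\va^{-1}\asymp\tau\log\tau\quad(n=3).
\end{equation}

\emph{Step 4: the maximum.} It remains to show that $\max w\asymp\va^{-\frac{n-2}2}$. The lower bound holds because $\int_{\Sigma\cap B_\va(\xi)}w^{p+1}\ge c$.

For the upper bound, note that $w^p\le C(U_y^p+|h|^{p-1}w)$. Let $r=2Np$. As in Lemma \ref{lem:epsreg}, for large $\tau$,
\[
\|w(\tau+1)\|_r\le\tfrac12\|w(\tau)\|_r+C\va(\tau)^{\frac Nr-\frac{n-2}2}.
\]
By \eqref{eq:epsrate} the last term is comparable to an increasing function. Iteration therefore gives $\|w\|_r\le C\va^{\frac Nr-\frac{n-2}2}$. Splitting the integral that defines $K(w^p)$ at distance $\va$, we obtain
\[
K(w^p)\le C\va^{\frac12}\|w\|_r^p+C\va^{-\frac{n-2}2}\|w\|_{p+1}^p\le C\va^{-\frac{n-2}2}.
\]
Lemma \ref{lem:point}(b) and \eqref{eq:epsrate} complete the proof.
\end{proof}

\section{Supercritical exponents}\label{sec:super}

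Here $p>p_*$, so that $s_*:=n-2-\frac2{p-1}$ lies in $(0,n-2)$.

\begin{prop}\label{prop:gap}
There is $\delta_*>0$ such that $I(\varphi)\ge\delta_*$ for every smooth positive solution of $L\varphi=\varphi^p$.
\end{prop}

\begin{proof}
Since $I(\varphi)=\|\varphi\|^{2(p-1)/(p+1)}$, we need a lower bound for $\|\varphi\|$. Place the origin at a point of $\Sigma$ where $\varphi$ attains its maximum $m$. All constants below are independent of this point. For $s\le s_*$ put
\[
A_s=\int_\Omega|x|^{-s}|\nabla\varphi|^2,\qquad B_s=\int_\Omega|x|^{-s-2}\varphi^2,\qquad G_s=\int_\Sigma|x|^{-s}\varphi^{p+1},
\]
and $R_s=A_s+B_s$. Also put $\alpha_s=\frac{n-2-s}2$ and
\[
T_s=\int_\Omega|x|^{-s-2}(x\cdot\nabla\varphi+\alpha_s\varphi)^2 .
\]
The integrations by parts below are justified because $s<n-2$.

Apply the divergence theorem to $|x|^{-s}\varphi^2\bar\nu$, where $\bar\nu$ is a smooth extension of $\nu$. This gives $\int_\Sigma|x|^{-s}\varphi^2\le CR_{s-1}$. Since $x\cdot\nu=O(|x|^2)$ on $\Sigma$, we also get
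\begin{equation}\label{eq:p1}
\int_\Omega|x|^{-s-2}\varphi\,x\cdot\nabla\varphi=-\alpha_sB_s+O(R_{s-1}).
\end{equation}
Testing the equation with $|x|^{-s}\varphi$ now yields
\begin{equation}\label{eq:p2}
G_s=A_s+s\alpha_sB_s+O(R_{s-1}).
\end{equation}
In particular $G_{s-1}\le CR_{s-1}$.

Let $\pi$ be the nearest point projection onto $\Sigma$, and let $\chi$ be a cutoff equal to $1$ near $\Sigma$. The vector field
\[
X=x-\chi(x)\big(\pi(x)\cdot\nu(\pi(x))\big)\nu(\pi(x))
\]
is tangent to $\Sigma$ and satisfies $X=x+O(|x|^2)$ and $DX=\mathrm{Id}+O(|x|)$. With $Y=|x|^{-s}X$, testing the equation with $Y\cdot\nabla\varphi$ gives
\[
\int_\Omega\Big(DY(\nabla\varphi,\nabla\varphi)-\tfrac12|\nabla\varphi|^2\operatorname{div}Y\Big)
=\int_\Sigma\Big(\tfrac12\varphi^2\operatorname{div}_\Sigma(aY)-\frac{\varphi^{p+1}}{p+1}\operatorname{div}_\Sigma Y\Big).
\]
We have $\operatorname{div}_\Sigma Y=(n-1-s)|x|^{-s}+O(|x|^{1-s})$. Therefore
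\[
\alpha_sA_s+s\int_\Omega|x|^{-s-2}(x\cdot\nabla\varphi)^2=\frac{n-1-s}{p+1}\,G_s+O(R_{s-1}).
\]
By \eqref{eq:p1}, the integral on the left equals $T_s+\alpha_s^2B_s+O(R_{s-1})$. Inserting \eqref{eq:p2}, we arrive at
\begin{equation}\label{eq:mono}
\frac{(p-1)(s_*-s)}{2(p+1)}\,(A_s+s\alpha_sB_s)+sT_s=O(R_{s-1}).
\end{equation}

First take $s=\max(s_*/2,\,s_*-1)$. Separating a small ball about the origin from its complement, we deduce from \eqref{eq:mono} that $R_s\le CR_{s-1}\le\frac12R_s+C\|\varphi\|^2$. Next apply \eqref{eq:mono} with $s_*$ in place of $s$. It gives
\[
T_{s_*}\le CR_{s_*-1}\le CR_s\le C\|\varphi\|^2 .
\]

It remains to bound $T_{s_*}$ from below. Testing the equation with $\phi_1$ shows that $m^{p-1}\ge\lambda_1$. After a dilation by $m^{p-1}$, the $C^\alpha$ and $C^{1,\alpha}$ estimates for the Neumann problem give $|\nabla\varphi|\le Cm^p$. Hence $x\cdot\nabla\varphi+\alpha_{s_*}\varphi\ge cm$ for $|x|\le cm^{1-p}$, and
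\[
T_{s_*}\ge cm^2\,m^{(1-p)(n-2-s_*)}=c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Suppose that $I(u_0)<\delta_*$, and that $w(\tau_j)\le\Lambda$ for some $\tau_j\to\infty$. By Lemma \ref{lem:point}(a) and (c), $w$ lies between two fixed positive constants on the intervals $[\tau_j,\tau_j+1]$. By (F2), it is bounded in every $C^k$ norm on their second halves. Since $J(w)\ge0$, \eqref{eq:diss} gives $\int^\infty\omega^2\,\ud\tau<\infty$. We can therefore find $\tau_j'\in[\tau_j+\frac12,\tau_j+1]$ with $\omega(\tau_j')\to0$. A subsequence of $w(\tau_j')$ converges smoothly to a positive steady state $\varphi$. By Lemma \ref{lem:energy}, $I(\varphi)\le I(u_0)<\delta_*$, contrary to Proposition \ref{prop:gap}.

To produce such data, fix $x_0\in\Sigma$ and a nonnegative $\chi\in C_c^\infty(\R^n)$ with $\chi(0)=1$. For $u_0=\chi((x-x_0)/\va)+\va^n$ we have
\[
I(u_0)\le C\va^{\,n-2-\frac{2(n-1)}{p+1}},
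\]
which tends to $0$ with $\va$ because $p>p_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sections \ref{sec:pre} and \ref{sec:bounds} show that (C) implies (A). By (F4), (A) implies (B) and the rates. If (C) fails, then $n\ge3$ and $\lambda_1>0$, and either $p>p_*$, or $p=p_*$ and $a>\frac{n-2}2H$ at some point. Theorem \ref{thm:super} or Theorem \ref{thm:bubble} then provides a solution for which $w$ is unbounded, so (B) fails.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{A14} S. Almaraz, The asymptotic behavior of Palais--Smale sequences on manifolds with boundary, Pacific J. Math. 269 (2014), 1--17.

\bibitem{A15} S. Almaraz, Convergence of scalar-flat metrics on manifolds with boundary under a Yamabe-type flow, J. Differential Equations 259 (2015), 2626--2694; arXiv:1206.1184.

\bibitem{ABL} S. Almaraz, E. Barbosa and L. L. de Lima, A positive mass theorem for asymptotically flat manifolds with a non-compact boundary, Comm. Anal. Geom. 24 (2016), 673--715.

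\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli, Continuity of the temperature in boundary heat control problems, Adv. Math. 224 (2010), 293--315.

\bibitem{BC} P. B\'enilan and M. G. Crandall, Regularizing effects of homogeneous evolution equations, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BV} M. Bonforte and J. L. V\'azquez, A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{B02} S. Brendle, A generalization of the Yamabe flow for manifolds with boundary, Asian J. Math. 6 (2002), 625--644.

\bibitem{B05} S. Brendle, Convergence of the Yamabe flow for arbitrary initial energy, J. Differential Geom. 69 (2005), 217--278.

\bibitem{B07} S. Brendle, Convergence of the Yamabe flow in dimension 6 and higher, Invent. Math. 170 (2007), 541--576.

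\bibitem{CM} H. Chen and L. Ma, A sharp convergence criterion for a Yamabe-type flow, arXiv:2611.36833.

\bibitem{Ch} P. Cherrier, Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes, J. Funct. Anal. 57 (1984), 154--206.

\bibitem{CMS} B. Choi, R. J. McCann and C. Seis, Asymptotics near extinction for nonlinear fast diffusion on a bounded domain, arXiv:2202.02769.

\bibitem{E} J. F. Escobar, Sharp constant in a Sobolev trace inequality, Indiana Univ. Math. J. 37 (1988), 687--698.

\bibitem{GK} V. A. Galaktionov and J. R. King, Fast diffusion equation with critical Sobolev exponent in a ball, Nonlinearity 15 (2002), 173--188.

\bibitem{JX1} T. Jin and J. Xiong, Bubbling and extinction for some fast diffusion equations in bounded domains, arXiv:2008.01311.

\bibitem{JX2} T. Jin and J. Xiong, Extinction profiles for the Sobolev critical fast diffusion equation in bounded domains. I. One bubble dynamics, arXiv:2407.06757.

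\bibitem{JXY} T. Jin, J. Xiong and X. Yang, Stability of the separable solutions for a nonlinear boundary diffusion problem, J. Math. Pures Appl. 183 (2024), 1--43; arXiv:2211.07930.

\bibitem{JXZ} T. Jin, J. Xiong and N. Zhou, {\L}ojasiewicz--Simon inequalities near bubbling configurations for the Yamabe functional on bounded domains, arXiv:2608.30173.

\bibitem{KM} S. Kim and M. Musso, Infinite-time blowing-up solutions to small perturbations of the Yamabe flow, Adv. Math. 443 (2024).

\bibitem{P} F. Pacard, Partial regularity for weak solutions of a nonlinear elliptic equation, Manuscripta Math. 79 (1993), 161--172.

\bibitem{S} L. Simon, Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\bibitem{SWZ} Y. Sire, J. Wei and Y. Zheng, Extinction behaviour for the fast diffusion equations with critical exponent and Dirichlet boundary conditions, arXiv:2006.01308.

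\end{thebibliography}

\end{document}
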